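\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cc}{C_{c}^{\infty}(G)}

\begin{document}

\title{A Short Proof of the Courr\`{e}ge Theorem on Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Applebaum and Le Ngan that a linear operator on the test functions of a Lie group satisfies the positive maximum principle if and only if it is of L\'{e}vy type. We read the principle as the positivity of a linear functional on a space of difference quotients, which are continuous functions on a compact space. The Hahn--Banach and Riesz theorems then supply one finite measure, whose three pieces give the killing rate, the diffusion matrix and the L\'{e}vy measure. Neither distribution theory nor any approximation by cut--off functions is needed.
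\end{abstract}

\section{Introduction}

The linear operators on $\R^{d}$ that satisfy the positive maximum principle (PMP) were determined in the 1960s by von Waldenfels \cite{Wal} and Courr\`{e}ge \cite{Courr}. Each is made up of a killing term, a drift, a diffusion term and an integral against a L\'{e}vy kernel. Since generators of Feller semigroups obey the principle, this result underlies much of the analytic theory of Markov processes (see \cite{BSW}). Bony, Courr\`{e}ge and Priouret \cite{BCP} treated manifolds in local co--ordinates. Applebaum and Le Ngan \cite[Theorem 3.6]{AL} obtained a global formula on an arbitrary Lie group $G$, which is a variable coefficient form of Hunt's formula \cite{Hu}. The purpose of this paper is to give a simpler proof of their theorem, in its full generality.

The proof in \cite{AL} follows Hoh's streamlined treatment of the Euclidean case (\cite{Hoh}, see also Theorem 2.21 in \cite{BSW}). After translation to the neutral element $e$, it has five stages. A linear functional $T$ satisfying the PMP is shown to be a distribution of order two. Multiplying $T$ by a weight gives a measure, and a further test function argument shows that this yields a L\'{e}vy measure. The jump part is subtracted, and the remainder is identified by the structure theorem for distributions supported at a point. Finally, two separate limiting arguments give the sign of the killing rate and that of the diffusion matrix. For compact groups there is also an algebraic route to Hunt's formula, due to Skeide \cite{Ske}.

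We replace these five stages by a single one. Let $\rho$ behave like the squared distance to $e$ near $e$, and be equal to $1$ further away. A function $f$ has a non--negative maximum at $e$ precisely when the number $f(e)$ and the quotient $(f(e) - f)/\rho$ are non--negative. If $e$ is a critical point of $f$, this quotient has a limit along each ray into $e$, and is equal to $f(e)$ near infinity. So it becomes a continuous function on a compact space $K$, in which $e$ is replaced by a sphere of directions and a point $\infty$ is added. The PMP now says that $-T$ is a positive functional of the quotient, and so $-T$ is integration against a finite measure on $K$. The mass at $\infty$ is the killing rate, the mass on the sphere gives the diffusion matrix, and the rest gives the L\'{e}vy measure. The sign and integrability conditions hold simply because the measure is positive and finite. Apart from one--variable calculus, we rely only on the Hahn--Banach theorem (which \cite{AL} does not use) and the Riesz representation theorem.

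The ingredients are classical. Encoding the diffusion and the jumps in one finite measure is the idea of Khintchine's canonical form on the line. In higher dimensions, Ventcel' \cite{Ven} compactified the state space so as to record directions of approach to a point, in order to take weak limits of rescaled transition probabilities (see also Taira \cite{Tai}). His argument is the closest to ours, but it starts from a Markov process, which supplies the measures. Here no process is given, and we obtain the measure by the extension method that M.~Riesz \cite{Rie} used for the moment problem. Johansen's proof of the L\'{e}vy--Khintchine formula by extreme point methods \cite{Joh} is in a similar spirit. The reduction from operators to functionals, and the elementary converse, are essentially as in \cite{Hoh, AL}. Our contribution is to combine the compactification with the extension method so as to prove the Courr\`{e}ge theorem directly; we do not know of an earlier proof of this kind.

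In Section 2 we construct the difference quotients and prove the extension result that will be applied to them. In Section 3 we characterise the PMP, first for functionals and then for operators.

\vspace{5pt}

{\bf Notation.} $G$ is a $d$--dimensional Lie group, not necessarily compact or connected, and ${\mathcal B}(G)$ is its Borel $\sigma$--algebra. We regard its Lie algebra $\g$ as the space of left--invariant vector fields, fix a basis $X_{1}, \ldots, X_{d}$, and always write $Y = \sum_{i} y_{i}X_{i}$ for $Y \in \g$. Functions are real--valued and measures are positive. ${\mathcal F}(G)$ is the space of all functions on $G$, and $\Cc$ is the subspace of smooth, compactly supported ones. For $\sigma, \tau \in G$ we put $L_{\sigma}f(\tau) = f(\sigma\tau)$. The continuous functions on a compact space $K$ are denoted by $C(K)$.

\section{Difference Quotients on Lie Groups}

As in \cite{AL}, let $x_{1}, \ldots, x_{d} \in \Cc$ be functions that are canonical co--ordinates near $e$. Choose a Euclidean norm on $\g$, scaled so that $\exp$ maps $\{|Y| < 2\}$ diffeomorphically onto an open set, and
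$$ x_{i}(\exp Y) = y_{i} \qquad \mbox{for } |Y| < 2. $$
Let $S$ be the unit sphere of $\g$ and let $B = \{\exp Y : |Y| < 1\}$. Define a continuous function $\rho$ on $G$ by
$$ \rho(\exp Y) = |Y|^{2} \quad \mbox{for } |Y| < 1, \qquad \rho = 1 \quad \mbox{on } B^{c}. $$

A {\it L\'{e}vy measure} is a Borel measure $\mu$ on $G$ such that $\mu(\{e\}) = 0$, and both $\int_{U}\sum_{i}x_{i}^{2}\,d\mu$ and $\mu(U^{c})$ are finite for each canonical neighbourhood $U$ of $e$. These finiteness conditions are equivalent to
\begin{equation} \label{levy}
\int_{G}\rho\,d\mu < \infty.
\end{equation}
For one direction take $U = B$, where $\rho$ and $\sum_{i}x_{i}^{2}$ are comparable. For the other, note that $\sum_{i}x_{i}^{2}$ is at most a constant multiple of $\rho$ on $G$, and that $\rho$ is bounded away from zero outside any neighbourhood of $e$.

For $f \in \Cc$ and $Y \in \g$, the first two derivatives of $t \mapsto f(\exp tY)$ are $Yf(\exp tY)$ and $Y^{2}f(\exp tY)$. We will mainly work in the space
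$$ V = \{f \in \Cc : Yf(e) = 0 \mbox{ for all } Y \in \g\}. $$
Since $x_{i}(\exp tY) = ty_{i}$ for small $t$, we have $x_{i}(e) = 0$, $Yx_{i}(e) = y_{i}$ and $Y^{2}x_{i}(e) = 0$. So for any $f \in \Cc$, the function $f_{0} = f - \sum_{i}X_{i}f(e)\,x_{i}$ satisfies
\begin{equation} \label{proj}
f_{0} \in V, \qquad f_{0}(e) = f(e), \qquad Y^{2}f_{0}(e) = Y^{2}f(e) \quad \mbox{for all } Y \in \g.
\end{equation}

Now let $K$ be the compact Hausdorff space given by the disjoint union
$$ K = \big([0,1] \times S\big) \sqcup \big(B^{c} \cup \{\infty\}\big), $$
where the second piece is the one--point compactification of the closed set $B^{c}$. (If $G$ is compact, $\infty$ is an isolated point.) Let $K^{*}$ be what remains of $K$ when $\{0\} \times S$ and $\infty$ are removed. The formulae $p(t, Y) = \exp tY$, and $p(\tau) = \tau$ for $\tau \in B^{c}$, define a continuous surjection $p : K^{*} \rightarrow G \setminus \{e\}$. It will not matter that $p$ fails to be injective. The {\it difference quotient} of $f \in V$ is the function $Qf$ on $K$ defined by
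\begin{equation} \label{Q}
Qf = \frac{f(e) - f \circ p}{\rho \circ p} \ \mbox{ on } K^{*}, \quad Qf(0, Y) = -\frac{1}{2}Y^{2}f(e), \quad Qf(\infty) = f(e).
\end{equation}

\begin{lemma} \label{quot}
$Q$ is a linear map from $V$ to $C(K)$, and there exists $w \in V$ such that $Qw > 0$ everywhere on $K$.
\end{lemma}

\begin{proof}
Linearity is clear. Let $f \in V$. For $(t, Y) \in [0,1] \times S$ we have $\rho(\exp tY) = t^{2}$ and $Yf(e) = 0$, so Taylor's formula in the variable $t$ gives
$$ Qf(t, Y) = -\int_{0}^{1}(1 - s)\,Y^{2}f(\exp stY)\,ds. $$
This is also valid at $t = 0$, and the right hand side is continuous in $(t, Y)$. On $B^{c}$ we have $Qf = f(e) - f$, which is continuous and equals $Qf(\infty)$ outside a compact set. Hence $Qf \in C(K)$.

For $w$ we take a radial bump function. Let $\beta$ be a smooth function on $\R$ with $\beta' < 0$ on $[0,1)$ and $\beta = 0$ on $[1, \infty)$. Put $w(\exp Y) = \beta(|Y|^{2})$ for $|Y| < 1$, and $w = 0$ on $B^{c}$. Then $w \in V$, and $Qw$ takes the value $(\beta(0) - \beta(t^{2}))/t^{2}$ at $(t, Y)$ when $t > 0$, the value $-\beta'(0)$ at $(0, Y)$, and the value $\beta(0)$ on $B^{c} \cup \{\infty\}$. All of these are positive.
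\end{proof}

We will use the following two textbook theorems.
\begin{itemize}
\item ({\it Hahn--Banach}, \cite[Theorem 3.2]{RuF}.) Let $N$ be a sublinear functional on a real vector space. A linear functional on a subspace that is bounded above by $N$ extends to a linear functional on the whole space that is bounded above by $N$.
\item ({\it Riesz representation}, \cite[Theorem 2.14]{RuR}.) If $K$ is compact and Hausdorff, every positive linear functional on $C(K)$ is integration against a finite Borel measure.
\end{itemize}
The next result is the standard way of combining them, going back to \cite{Rie}. Its proof uses nothing about $Q$ beyond the statement of Lemma \ref{quot}.

\begin{prop} \label{ext}
Let $\ell$ be a linear functional on $V$ such that $\ell(f) \geq 0$ whenever $Qf \geq 0$. Then there is a finite Borel measure $m$ on $K$ with
$$ \ell(f) = \int_{K}Qf\,dm \qquad \mbox{for all } f \in V. $$
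\end{prop}

\begin{proof}
Dividing each $Qf$ by the strictly positive continuous function $Qw$, and afterwards dividing the measure by it, we may assume that $Qw = 1$. Then $\ell(w) \geq 0$, so $N(u) = \ell(w)\max_{K}u$ is sublinear on $C(K)$. For $f \in V$ we have $Q\big((\max_{K}Qf)w - f\big) \geq 0$, and so
$$ \ell(f) \leq N(Qf). $$
Applying this to $\pm f$ shows that $\ell(f) = 0$ if $Qf = 0$. Thus $Qf \mapsto \ell(f)$ is a well--defined linear functional on $Q(V)$, and by the Hahn--Banach theorem it extends to a linear functional $\Lambda \leq N$ on $C(K)$. If $u \leq 0$ then $\Lambda(u) \leq N(u) \leq 0$. So $\Lambda$ is positive, and the Riesz representation theorem gives $m$.
\end{proof}

\section{The Positive Maximum Principle and the Courr\`{e}ge Theorem}

We say that $f$ has a {\it non--negative maximum} at $\sigma \in G$ if $f(\sigma) = \sup_{G}f \geq 0$. A linear operator $A : \Cc \rightarrow {\mathcal F}(G)$ satisfies the PMP if $Af(\sigma) \leq 0$ whenever $f$ has a non--negative maximum at $\sigma$. A linear functional $T$ on $\Cc$ satisfies the PMP if $Tf \leq 0$ whenever $f$ has a non--negative maximum at $e$. No continuity is assumed of $A$ or of $T$. We begin with functionals.

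\begin{theorem} \label{func}
If a linear functional $T$ on $\Cc$ satisfies the PMP, then there are $c \geq 0$, $b \in \R^{d}$, a symmetric non--negative definite matrix $a = (a_{jk})$ and a L\'{e}vy measure $\mu$ such that, for all $f \in \Cc$,
\begin{align} \label{form}
Tf = {} & -cf(e) + \sum_{i=1}^{d}b_{i}X_{i}f(e) + \sum_{j,k=1}^{d}a_{jk}X_{j}X_{k}f(e) \nonumber \\
& + \int_{G}\Big(f(\tau) - f(e) - \sum_{i=1}^{d}x_{i}(\tau)X_{i}f(e)\Big)\mu(d\tau).
\end{align}
\end{theorem}

\begin{proof}
Suppose that $f \in V$ and $Qf \geq 0$. Then $f \leq f(e)$, because $p$ maps onto $G \setminus \{e\}$, and $f(e) = Qf(\infty) \geq 0$. Hence $Tf \leq 0$. By Proposition \ref{ext} with $\ell = -T$, there is a finite measure $m$ on $K$ such that $Tf = -\int_{K}Qf\,dm$ for all $f \in V$. Define
$$ c = m(\{\infty\}), \qquad a_{jk} = \frac{1}{2}\int_{\{0\} \times S}y_{j}y_{k}\,dm, \qquad \mu(E) = \int_{p^{-1}(E)}\frac{dm}{\rho \circ p}, $$
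where $E \in {\mathcal B}(G)$. Then $c \geq 0$, and $a$ is symmetric and non--negative definite, being an integral of such matrices. Also $\mu(\{e\}) = 0$ and $\int_{G}\rho\,d\mu = m(K^{*}) < \infty$, so $\mu$ is a L\'{e}vy measure by (\ref{levy}).

Splitting $K$ into $\{\infty\}$, $\{0\} \times S$ and $K^{*}$, and using (\ref{Q}), we find that for $f \in V$,
\begin{equation} \label{onV}
Tf = -cf(e) + \frac{1}{2}\int_{\{0\} \times S}Y^{2}f(e)\,dm + \int_{G}(f(\tau) - f(e))\,\mu(d\tau).
\end{equation}
For arbitrary $f \in \Cc$, we have $Tf = Tf_{0} + \sum_{i}b_{i}X_{i}f(e)$, where $b_{i} = Tx_{i}$. Apply (\ref{onV}) to $f_{0}$. By (\ref{proj}) and the identity $Y^{2} = \sum_{j,k}y_{j}y_{k}X_{j}X_{k}$, the result is (\ref{form}).
\end{proof}

The converse is elementary.

\begin{theorem} \label{conv}
Let $c, b, a$ and $\mu$ have the properties listed in Theorem \ref{func}. Then (\ref{form}) defines a linear functional on $\Cc$ that satisfies the PMP.
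\end{theorem}

\begin{proof}
The integrand in (\ref{form}) is $f_{0} - f_{0}(e)$, whose absolute value is at most $(\max_{K}|Qf_{0}|)\,\rho$. So the integral converges absolutely, by (\ref{levy}). Let $s = (s_{jl})$ be the symmetric square root of $a$, and put $Z_{l} = \sum_{j}s_{jl}X_{j}$, so that
$$ \sum_{j,k=1}^{d}a_{jk}X_{j}X_{k} = \sum_{l=1}^{d}Z_{l}^{2}. $$
If $f$ has a non--negative maximum at $e$, then for each $Y \in \g$ the function $t \mapsto f(\exp tY)$ has a maximum at $0$. Hence $Yf(e) = 0$ and $Y^{2}f(e) \leq 0$. It follows that the second term of (\ref{form}) vanishes, and that the other three are non--positive.
\end{proof}

We now come to the main result, which is Theorem 3.6 of \cite{AL}. As there, a {\it L\'{e}vy kernel} is a family $(\mu(\sigma, \cdot))_{\sigma \in G}$ of L\'{e}vy measures.

\begin{theorem} \label{main}
A linear operator $A : \Cc \rightarrow {\mathcal F}(G)$ satisfies the PMP if and only if, for all $f \in \Cc$ and $\sigma \in G$,
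\begin{align} \label{op}
Af(\sigma) = {} & -c(\sigma)f(\sigma) + \sum_{i=1}^{d}b_{i}(\sigma)X_{i}f(\sigma) + \sum_{j,k=1}^{d}a_{jk}(\sigma)X_{j}X_{k}f(\sigma) \nonumber \\
& + \int_{G}\Big(f(\sigma\tau) - f(\sigma) - \sum_{i=1}^{d}x_{i}(\tau)X_{i}f(\sigma)\Big)\mu(\sigma, d\tau),
\end{align}
for some L\'{e}vy kernel $\mu$ and some functions $c, b_{i}, a_{jk}$ on $G$ such that $c \geq 0$ and each matrix $(a_{jk}(\sigma))$ is symmetric and non--negative definite.
\end{theorem}

\begin{proof}
For each $\sigma \in G$, the map $L_{\sigma}$ is a linear bijection of $\Cc$, so we may define a linear functional $T_{\sigma}$ by $T_{\sigma}(L_{\sigma}f) = Af(\sigma)$. A function $f$ has a non--negative maximum at $\sigma$ exactly when $L_{\sigma}f$ has one at $e$. So $A$ satisfies the PMP if and only if every $T_{\sigma}$ does. By Theorems \ref{func} and \ref{conv}, this holds if and only if every $T_{\sigma}$ has the form (\ref{form}), with coefficients depending on $\sigma$. Since each $X_{i}$ commutes with $L_{\sigma}$, formula (\ref{form}) for $T_{\sigma}(L_{\sigma}f)$ is precisely (\ref{op}).
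\end{proof}

\vspace{5pt}

{\bf Remark 1.} The measure $m$ need not be unique, but the coefficients in (\ref{form}) are (we take $G$ to be second countable here, as is customary). Indeed $Tf = \int f\,d\mu$ for all $f \in C_{c}^{\infty}(G \setminus \{e\})$, which determines the locally finite measure $\mu$ on $G \setminus \{e\}$. The sum of the first three terms of (\ref{form}) is then determined as well. It takes the value $-c$ on a test function equal to $1$ near $e$, the value $b_{i}$ on $x_{i}$, and the value $2a_{jk}$ on $x_{j}x_{k}$.

\vspace{5pt}

{\bf Remark 2.} In Theorems \ref{func} and \ref{conv} the group structure serves only to provide a chart. Both proofs apply at a point of any smooth manifold without boundary, if $\exp$ is replaced by the inverse of a chart centred there and $X_{i}$ by the co--ordinate derivative $\partial_{i}$.

\end{document}
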